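\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{obs}[thm]{Observation}
\newtheorem{recall}[thm]{Recall}

\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\Tri}{\mathrm{Tri}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Weak $\omega$-Categories without Stratifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

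\begin{document}

\begin{abstract}
We show that weak $\omega$-categories, with no bound on the dimension of
their non-invertible cells, can be presented by simplicial sets carrying
no further structure. The category of simplicial sets has a model
structure, with the monomorphisms as cofibrations, which is Quillen
equivalent to that of saturated complicial sets. The strict analogue is
false: no right adjoint functor from strict $\omega$-categories to
simplicial sets is fully faithful.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical Background}

The nerve embeds categories fully faithfully in simplicial sets, and
Joyal's model structure does the same for their weak counterparts. In
higher dimensions something more has always been used. Street's nerve of
a strict $\omega$-category \cite{Street} is not full, because a map of
nerves describes only a lax functor. Roberts' remedy was a
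\emph{stratification}, that is, a distinguished class of \emph{thin}
simplices. Verity \cite{Verity} proved the Street--Roberts conjecture,
which identifies strict $\omega$-categories with the stratified sets
known as complicial sets. He then developed a weak theory
\cite{VerityWeak}, whose saturated form is now known to model weak
$\omega$-categories \cite{Loubaton,ORW}.

In the introduction to \cite{Verity}, Verity remarks that simplicial
sets cannot be expected to suffice on their own. The failure of Street's
nerve, however, leaves open the possibility that another nerve succeeds.
We settle this question in both the strict and the weak setting, and the
two answers differ.

\begin{main}\leavevmode
\begin{enumerate}[(a)]
\item There is a cosimplicial weak $\omega$-category $X^\bullet$ whose
nerve $\N(A)_m=\Map(X^m,A)$ is a fully faithful functor from weak
$\omega$-categories to simplicial spaces.
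\item The category of simplicial sets has a combinatorial model
structure, whose cofibrations are the monomorphisms, which is Quillen
equivalent to the model category of saturated complicial sets.
\item For $2\leq n\leq\omega$, no right adjoint functor from strict
$n$-categories to simplicial sets is fully faithful.
\end{enumerate}
\end{main}

These are theorems~\ref{thm.ff}, \ref{thm.model} and~\ref{thm.strict}
below. Thus the stratification in the Street--Roberts theorem cannot be
removed by a better choice of right adjoint nerve, whereas the one in its
weak counterpart can. Every accessible localisation of the theory of weak
$\omega$-categories is then also presented on simplicial sets, by the
same cosimplicial object.

The nerve in (a) is necessarily unfamiliar. We shall see that in any
such theorem the edges of the nerve cannot be the arrows of $A$; in ours
they are cospans. We do not obtain a list of horn filling conditions
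describing the fibrant objects in (b).

\subsection{Relationships to Other Work}

Markings can be avoided by enlarging the category of shapes. This is so
for multi-simplicial spaces and for presheaves on Joyal's $\Theta$ (see
\cite{BSP}), for Campion's Gray cubes \cite{Campion}, and for the full
subcategory of orientals studied by Gepner and Heine \cite{GH}. Our shape
category is $\Delta$ itself. Model structures on simplicial sets in which
the cofibrations are the monomorphisms belong to the theory of Cisinski
\cite{CisinskiAst}, and those lying below Joyal's have been investigated
by Feller \cite{Feller}. We know of no published model of weak
$\omega$-categories among them.

Several ingredients of the proof are borrowed. On $(\infty,1)$-categories
our nerve is the right adjoint of Segal's edgewise subdivision
\cite{Segal}. It is built from variants of the codiagonal of Artin and
Mazur \cite{AM}, and section~\ref{sec.counit} is in the spirit of the
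analyses of that functor by Cegarra and Remedios \cite{CR} and Stevenson
\cite{Stevenson}. Raptis and Steimle \cite{RS} study a related adjunction
between spans and squares. The two squares in case~(iv) of
lemma~\ref{lem.switch} are connection squares in the sense of Brown and
Mosa \cite{BM}. Connections also drive the reconstruction argument of
\cite{Verity}, and the full faithfulness of the squares functor on
$(\infty,2)$-categories is studied in \cite{Abellan,LR}. The passage from
simplicial spaces to simplicial sets follows Joyal and Tierney \cite{JT}.

\subsection{Overview and Structure}

Section~\ref{sec.back} fixes conventions and introduces \emph{collapses},
the maps generated by degeneracies. Factoring a map through a collapse
is a property, which can be tested one simplex at a time. This is what
spares us from constructing higher coherences by hand.
Section~\ref{sec.strict} proves the negative result.

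The nerve is constructed in section~\ref{sec.nerve}, by way of a
bisimplicial nerve $\M$. A $(p,q)$-simplex of $\M(A)$ is a commuting grid
$[p]\times[q]$ of arrows of $A$. Each arrow cuts $[p]$ into a part on its
left and a part on its right, and it carries a further grid, indexed by
those two parts, in the relevant hom. Each dimension thus supplies the
two variables needed by the next, so that one construction serves in all
dimensions. The nerve $\N$ uses triangular grids at the first stage.

Section~\ref{sec.counit} shows that the relevant counits are collapses,
and section~\ref{sec.switch} shows that every simplicial map between
nerves factors through them. Section~\ref{sec.main} assembles these
facts.

\section{Some Background}\label{sec.back}

\subsection{Weak $\omega$-Categories}

We use the language of $\infty$-categories as in \cite{HTT}. A
\emph{multi-simplicial space} is a presheaf of spaces on some $\Delta^n$,
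and we call the factors of $\Delta^n$ its \emph{directions}. Finite
non-empty linear orders are identified with objects of $\Delta$, and
$\star$ denotes ordinal sum.

\begin{recall}[weak $\omega$-categories]\label{rec.cat}
Let $\Cat_n$ be the $\infty$-category of $(\infty,n)$-categories,
modelled by complete $n$-fold Segal spaces \cite{BSP}. The
$\infty$-category $\Cat_\omega$ of \emph{weak $\omega$-categories} is the
limit of the $\Cat_n$ along the core functors. It is presentable, and it
is presented by the combinatorial model category of saturated complicial
sets \cite{Loubaton,ORW}. We use the following standard facts.
\begin{enumerate}[(a)]
\item Each $\Cat_n$ is reflective and coreflective in $\Cat_\omega$, and
every $A$ is the colimit of its cores $A^{\leq n}$. We write $\ob A$ for
the space $A^{\leq0}$.
\item The inductive definition of $n$-fold Segal spaces gives a fully
faithful, limit preserving functor $A\mapsto A_\bullet$ from
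$\Cat_\omega$ to Segal objects in $\Cat_\omega$, with $A_0=\ob A$. If
$A\in\Cat_{n+1}$ then $A_r\in\Cat_n$, and if $A$ is a space then
$A_\bullet$ is constant.
\item For $k=(k_1,\dots,k_n)$ put
$A[k]=\ob\bigl((\cdots(A_{k_1})_{k_2}\cdots)_{k_n}\bigr)$. This is the
$n$-fold Segal space of $A^{\leq n}$, and $A\mapsto A[k]$ is
corepresented by an object of $\Cat_n$. When $k_d=0$ it is constant in
the directions after $d$. In each direction, for all values of the other
indices, it is a complete Segal space \cite[\S2]{JFS}.
\end{enumerate}
The \emph{steps} of an element of $A[k]$ in direction $d$ are its $k_d$
consecutive edges in that direction. By (c), the degeneracy maps of
$A[-]$ are monomorphisms, and an element is degenerate at a step if and
only if that step is invertible. In that case the two faces obtained by
deleting an endpoint of the step are equivalent.
\end{recall}

\subsection{Collapses}

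\begin{defn}[collapses and join functors]
The degeneracy maps between representables generate a factorisation
system on the multi-simplicial spaces with a given set of directions
\cite[5.5.5.7]{HTT}. A \emph{collapse} is a map in its left class. This
is the least class that contains the degeneracies and the equivalences
and is closed under colimits, composition and cobase change.

A \emph{gap} of a simplex is a pair of consecutive vertices in one
direction. Given $f\colon Z\to W$, a map $g\colon Z\to T$ is
\emph{compatible with $f$} if $g(z)$ is degenerate at every gap at which
$f(z)$ is degenerate.

A \emph{join functor} is a functor $E\colon\Delta^n\to\Delta^j$ each of
whose components sends $k$ to the ordinal sum of a fixed non-empty list
of \emph{blocks} $[k_d]$ or $[k_d]^\op$. We write $E^*\dashv E_*$ for
restriction and right Kan extension along it.
\end{defn}

\begin{lemma}[properties of collapses]\label{lem.collapse}
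Let $f\colon Z\to W$ be a map of multi-simplicial spaces.
\begin{enumerate}[(a)]
\item Suppose that $f$ has a section $s$, and that $sf$ is joined to the
identity by a zigzag of homotopies $Z\times\Delta[1]\to Z$ over $W$, each
in some direction. Then $f$ is a collapse.
\item If some directions are chosen, and $f$ becomes a collapse whenever
the indices in those directions are fixed, then $f$ is a collapse.
\item Restriction along a join functor preserves collapses.
\item If $f$ is a collapse and the degeneracy maps of $T$ are
monomorphisms, then $\Map(W,T)\to\Map(Z,T)$ is the inclusion of the
components consisting of maps compatible with $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The prism decomposition exhibits
$\Delta[m]\times\Delta[1]\to\Delta[m]$ as a colimit of degeneracies and
identities. Hence every projection $Z\times\Delta[1]\to Z$ is a collapse.
The reflection of objects over $W$ into the right class inverts
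collapses, so it identifies homotopic maps, and so it inverts $f$. This
says that $f$ is in the left class.

(b) The map $f$ is the coend of the external products
$\Delta[k]\boxtimes f_k$, and $\Delta[k]\boxtimes-$ preserves colimits
and degeneracies.

(c) As $E^*$ preserves colimits, it is enough to treat a degeneracy. This
has a section and a homotopy as in (a). Since $E^*$ preserves products,
we obtain a homotopy parametrised by $E^*\Delta[1]$. The two constant
vertices of $E^*\Delta[1]$ are joined by a zigzag of edges, changing one
block at a time, so (a) applies.

(d) Consider the maps $f$ which have this property and are surjective on
components in each degree. They include the degeneracies and the
equivalences. They are closed under colimits, and hence cobase change,
because a compatible map restricts to a compatible map on each term.
They are closed under composition because, by surjectivity, a map
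compatible with a composite descends along the first factor to a map
compatible with the second.
\end{proof}

\section{Obstructions to Unstratified Nerves}\label{sec.strict}

In this section $1\leq n\leq\omega$, and $N$ is a fully faithful right
adjoint, either from strict $n$-categories to simplicial sets or from
$\Cat_n$ to simplicial spaces. Its left adjoint is $L$, and
$X^m=L\Delta[m]$. Since $N$ preserves the terminal object, $X^0$ is
terminal, and the vertices of $NA$ are the objects of $A$.

\begin{lemma}[edges cannot be arrows]\label{lem.edges}
The object $N[1]$ is a connected simplicial set with vertices $0$ and
$1$. If it has no edge from $1$ to $0$, then $X^\bullet$ is the usual
cosimplicial category $[\bullet]$, and $n=1$.
\end{lemma}

\begin{proof}
The space of maps from any object to $[1]$ is discrete, so $N[1]$ is a
simplicial set. It is connected because $LN[1]=[1]$ is not a coproduct
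of non-empty objects.

Under the hypothesis there is a map $N[1]\to\Delta[1]$ fixing the
vertices, and by connectedness there is also such a map
$\Delta[1]\to N[1]$. An endomorphism of $N[1]$ that fixes the vertices
comes from a functor that fixes the objects, so it is the identity. Thus
$N[1]\cong\Delta[1]$.

Now $[m]$ is a retract of $[1]^m$, and an endomorphism of
$N([1]^m)=\Delta[1]^m$ is determined by its effect on vertices. Hence
$N[m]\cong\Delta[m]$ and $X^m=LN[m]=[m]$. So $N$ sees only the
underlying $1$-dimensional category, and it can be fully faithful only if
$n=1$.
\end{proof}

In particular, for $n\geq2$ there is no arrow in $X^1$ between its two
vertices, in either direction. In the strict setting this is impossible.

\begin{thm}[strict categories need stratifications]\label{thm.strict}
For $2\leq n\leq\omega$ there is no fully faithful right adjoint from
strict $n$-categories to simplicial sets. For $n=1$ the only ones are the
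usual nerve and its dual.
\end{thm}

\begin{proof}
Let $N$ be such a functor, and let $O^m$ be the set of objects of $X^m$.
Taking objects preserves colimits of strict $n$-categories, so the
objects of $LK$ form the coend $K\otimes_\Delta O$. The two vertices of
$X^1$ are distinct, since $N[1]$ is connected. Therefore the cosimplicial
set $O$ is Reedy cofibrant, and the skeletal filtration gives
\[
K\otimes_\Delta O\;=\;\coprod_{m\geq0}\
\{\text{non-degenerate $m$-simplices of $K$}\}\times O^m_\circ ,
\]
where $O^m_\circ$ is the complement of $\partial\Delta[m]\otimes_\Delta O$
in $O^m$.

When $K=NA$ this set is the set of objects of $A$, and these are already
accounted for by the summand $m=0$. Take $A=X^m$. Its vertices are
distinct, since any two are separated by a map to $X^1$, so the identity
is a non-degenerate $m$-simplex of $NA$. Hence $O^m_\circ$ is empty for
$m>0$, and the only objects of $X^m$ are its vertices.

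Some $X^m$ has an arrow between distinct objects, since otherwise
$LN[1]$ would have none. Mapping to $X^1$, we find an arrow between its
two vertices. After dualising $N$ if necessary, this arrow runs from $0$
to $1$. Then $N[1]$ has no edge from $1$ to $0$, and
lemma~\ref{lem.edges} applies.
\end{proof}

This argument does not apply to weak categories, where distinct objects
of a colimit can become equivalent. Our construction exploits that
freedom.

\section{The Nerve}\label{sec.nerve}

\subsection{Frames and Diagrams}

\begin{defn}[frames]
A \emph{frame} $F$ consists of a finite poset $Q$, a finite linear order
$P$, and non-empty intervals $\Lambda(c),R(c)\subseteq P$ for $c\in Q$,
with $\Lambda$ increasing and $R$ decreasing in $c$. It determines a
trisimplicial set $D(F)$, whose $(r;p,q)$-simplices consist of a chain
$c_0\leq\dots\leq c_r$ in $Q$ and monotone maps $[p]\to\Lambda(c_0)$ and
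$[q]\to R(c_r)$.

A \emph{map of frames} $(\varphi,\lambda,\rho)\colon F'\to F$ consists of
monotone maps $\varphi\colon Q'\to Q$ and $\lambda,\rho\colon P'\to P$
such that $\lambda\Lambda(c)\subseteq\Lambda(\varphi c)$ and
$\rho R(c)\subseteq R(\varphi c)$. It induces a map $D(F')\to D(F)$, in
which $\lambda$ acts in the $p$ direction and $\rho$ in the $q$
direction. A \emph{diagram} on $F$ in a trisimplicial space $T$ is a map
$t\colon D(F)\to T$. We write $t\cdot\theta$ for its pullback along a map
of frames $\theta$.
\end{defn}

\begin{notation}[rectangles, lines and triangles]
For linear orders $P$ and $S$, the \emph{rectangle} $\Rec(P,S)$ has
$Q=P\times S$, with
\[
\Lambda(x,y)=\{v\in P\mid v\leq x\},\qquad R(x,y)=\{v\in P\mid v\geq x\}.
\]
The \emph{line} $\Lin(P)$ is $\Rec(P,[0])$. The \emph{triangle} $\Tri(P)$
has for $Q$ the pairs $(x,y)$ in $P$ with $y\leq x$, ordered by inclusion
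of the intervals $[y,x]$. Here $\Lambda(x,y)=[y,x]$ and
$R(x,y)=\{v\mid v\geq x\}$. In terms of the join functors
\[
e(r;p,q)=\bigl([p]\star[r]\star[q],\,[r]\bigr),\qquad
\sigma(p,q)=[q]^\op\star[p],
\]
we have $D(\Rec([p],[q]))=e^*\Delta[p,q]$ and
$D(\Tri[m])=e^*\sigma^*\Delta[m]$.
\end{notation}

\begin{obs}[indices of constant chains are irrelevant]\label{obs.reduced}
Suppose that $T_{0;\bullet,\bullet}$ is constant, and let $t$ be a
diagram on $F$ in $T$. The simplices of $D(F)$ with constant chain form a
subobject, which is a coproduct of representables indexed by $Q$. So $t$
factors through the quotient of $D(F)$ in which each of these is
contracted to a point; this quotient is a homotopy pushout.

Consequently $t\cdot(\varphi,\lambda,\rho)\simeq
t\cdot(\varphi,\lambda',\rho')$ provided that $\lambda=\lambda'$ on
$\Lambda(c)$ and $\rho=\rho'$ on $R(c')$ whenever $c\leq c'$ and
$\varphi c\neq\varphi c'$. In particular, if $\varphi$ is constant then
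$t\cdot(\varphi,\lambda,\rho)$ is equivalent to a constant diagram.
\end{obs}

\subsection{The Construction}

Given a functor $G$ from $\Cat_\omega$ to bisimplicial spaces, define
another by
\[
(\Psi G)(A)=e_*\bigl((r;p,q)\mapsto G(A_r)_{p,q}\bigr).
\]
Let $\M^0(A)$ be the constant bisimplicial space at $\ob A$, and let
$\M^{n+1}=\Psi\M^n$. The degeneracies $A_0\to A_r$ give a map
$\M^0\to\M^1$, and hence maps $\M^n\to\M^{n+1}$.

\begin{lemma}[stabilisation]\label{lem.stable}
The map $\M^n(A)_{p,q}\to\M^{n+1}(A)_{p,q}$ is an equivalence if $A$ is a
space, or if $p+q\leq n$.
\end{lemma}

\begin{proof}
For $n=0$ and $p=q=0$ this is clear. For a space $A$ it holds because
$e^*\Delta[p,q]\to\ast$ is a collapse, so that $e_*$ preserves constant
objects.

For the inductive step, build $D(\Rec([p],[q]))$ from its subobject of
constant chains by attaching non-degenerate simplices. Maps out of that
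subobject involve only the space $A_0$. An attached $(r;p',q')$-simplex,
with chain running from $(x_0,y_0)$ to $(x_r,y_r)$, has
$p'+q'\leq p-(x_r-x_0)$. Its chain is not constant, so $x_r>x_0$ or
$q>0$. In either case $p'+q'<p+q$, and the inductive hypothesis applies
to the simplex and to its boundary.
\end{proof}

\begin{defn}[the nerves $\M$ and $\N$]
Put $\M=\operatorname{colim}_n\M^n$ and $\N=\sigma_*\M$. We write
$\cA_{r;p,q}=\M(A_r)_{p,q}$, and similarly $\cB$ for a weak
$\omega$-category $B$. Then $\cA_{0;\bullet,\bullet}$ is constant, and
$\M\simeq\Psi\M$. Thus $\M(A)_{p,q}$ and $\N(A)_m$ are the spaces of
diagrams in $\cA$ on $\Rec([p],[q])$ and on $\Tri[m]$, respectively.
\end{defn}

\begin{obs}[the nerves in closed form]\label{obs.closed}
Define join functors $e_n\colon\Delta^n\to\Delta^2$ by
$e_1(k)=([k],[k])$ and $e_{n+1}(r,k)=e(r;e_n(k))$. Unwinding the
recursion gives $\M^n(A)=(e_n)_*A[-]$.

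The object $e_n(k)$ has two blocks $x^d$ and $y^d$, each a copy of
$[k_d]$, for every \emph{depth} $d\leq n$. Its second component is $y^1$,
and its first is
\[
x^n\star x^{n-1}\star y^n\star x^{n-2}\star y^{n-1}\star\dots\star
x^1\star y^2 .
\]
In $\sigma e_n(k)$ the block $y^1$ is reversed and placed in front. All
the other blocks keep their order.

Non-degenerate bisimplices of $\sigma^*\Delta[m]$ have $p+q\leq m$. So
lemma~\ref{lem.stable} gives, for $n\geq\max(m,1)$,
\[
\N(A)_m\simeq\Map\bigl((\sigma e_n)^*\Delta[m],\,A[-]\bigr).
\]
This is a finite limit of spaces $A[k]$. Hence $\N(A)_m$ is
corepresented by an $(\infty,m)$-category $X^m$, and $\N$ has a left
adjoint $\LL$ with $\LL\Delta[m]=X^m$.

For example, $X^0$ is a point and $X^1$ is the cospan
$\bullet\to\bullet\leftarrow\bullet$. If $A$ is an $(\infty,1)$-category
then $\N(A)_m$ is the space of functors into $A$ from the poset of
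intervals of $[m]$. If $A$ is a space then $\N(A)$ is constant.
\end{obs}

\subsection{Patterns and Their Values}

\begin{defn}[patterns]\label{def.pattern}
Let $T$ be $\M(A)$ or $\N(A)$, and let $E_n$ be $e_n$ or $\sigma e_n$
accordingly. A \emph{pattern} in a simplex $t\in T_j$ is an operator
$c\colon E_n(k)\to j$, for some $n$ and some $k$ with $k_n=0$. We call
$k$ its \emph{type}. The $i^{\text{th}}$ vertices of $x^d$ and $y^d$ form
the $i^{\text{th}}$ \emph{node} of depth $d$, and two consecutive nodes
form a \emph{step}.

Iterating the counit $e^*\M(A)\to\cA$, and using
$\M(-)_{0,0}=\ob$, we obtain maps $T_{E_n(k)}\to A[k]$ which are natural
in $k_1,\dots,k_{n-1}$. The image of $c^*t$ is the \emph{value} of $t$ on
$c$.

If $k_d=0$ then the value depends only on the face spanned by the blocks
of depth at most $d$. For $d=1$ this holds because
$\cA_{0;\bullet,\bullet}$ is constant, and the general case follows by
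iteration. In particular, we may lengthen a pattern without changing its
value, by appending a deeper node that repeats vertices already present.
\end{defn}

\begin{lemma}[detecting degeneracy]\label{lem.detect}\leavevmode
\begin{enumerate}[(a)]
\item The degeneracy maps of $\M(A)$ and $\N(A)$ are monomorphisms. A
simplex is degenerate at a gap if and only if the following holds: in
every pattern, each step whose two nodes become equal when the gap is
contracted has invertible value.
\item Each $\cA_{\bullet;p,q}$ is a complete Segal space. One of its
edges is invertible if and only if its value in $A[1,k]$ on every pattern
in $(p,q)$ is invertible in the first direction.
\end{enumerate}
In particular the degeneracy maps of $\cA$ are monomorphisms.
\end{lemma}

\begin{proof}
In any bounded range of degrees, our nerve is $(E_n)_*A[-]$ for large
$n$. In that description a simplex is the family of its values, since any
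operator out of $E_n(k)$ extends to a pattern by appending a node.
Part~(a) is then lemma~\ref{lem.collapse}(d), applied to the image under
$E_n^*$ of a degeneracy. For (b), the same description exhibits
$\cA_{\bullet;p,q}$ as a limit of the complete Segal spaces
$A[\bullet,k]$.
\end{proof}

\section{The Counits are Collapses}\label{sec.counit}

\begin{lemma}\label{lem.counit}
For any trisimplicial space $T$ the counit $e^*e_*T\to T$ is a collapse.
For any bisimplicial space $T$ the counit $\sigma^*\sigma_*T\to T$ is a
collapse.
\end{lemma}

\begin{proof}
An $(r;p,q)$-simplex of $e^*e_*T$ is a diagram on
$F_0=\Rec([p]\star[r]\star[q],[r])$. Call the three blocks of the first
variable \emph{left}, \emph{middle} and \emph{right}. We pass through
subframes $F_0\supseteq F_1\supseteq\dots\supseteq F_5$, natural in
$(r;p,q)$, where $D(F_5)$ is the representable $\Delta[r;p,q]$. It is
enough to show that each restriction from diagrams on $F_i$ to diagrams
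on $F_{i+1}$ is a collapse.

To do so we fix two of the three indices and apply parts (a) and (b) of
lemma~\ref{lem.collapse} in the remaining direction. A simplex of
$\Delta[1]$ in that direction amounts to an initial or final segment $I$
of the corresponding block. We give an endomorphism of $F_i$, natural in
the block and in $I$, which fixes $D(F_{i+1})$. It is the identity when
$I$ is empty, and it lands in $F_{i+1}$ when $I$ is the whole block. This
provides both the section and the homotopy. Anything not mentioned below
is left fixed.
\begin{enumerate}
\item In $F_1$ the coordinate $x$ is not in the left block. Take a final
segment $I$ of the left block, and send it to the first middle vertex,
both in the coordinate $x$ and under $\rho$.
\item In $F_2$ the coordinate $x$ is in the middle block. Take an initial
segment $I$ of the right block, and send it to the last middle vertex,
both in the coordinate $x$ and under $\lambda$.
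\item In $F_3$ each $\Lambda(c)$ is the left block. Take an initial
segment $I$ of the middle block, and let $\lambda$ send it to the last
left vertex.
\item In $F_4$ each $R(c)$ is also the right block. Take a final segment
$I$ of the middle block, and let $\rho$ send it to the first right
vertex.
\item In $F_5$ we have $x=y$ in $[r]$. Take a final segment $I$ of $[r]$,
and send $(x,y)$ to $(m,m)$ whenever $m=\max(x,y)$ lies in $I$.
\end{enumerate}

The second statement is proved in the same way. A $(p,q)$-simplex of
$\sigma^*\sigma_*T$ is a map out of $\sigma^*\Delta[[q]^\op\star[p]]$. A
bisimplex of the latter consists of a chain of vertices $x$ and a chain
of vertices $y$, with every $y$ at most every $x$.

First restrict to those bisimplices whose $y$'s lie in $[q]^\op$. The
homotopy runs in the $p$ direction and acts only on the $y$'s, sending an
initial segment of $[p]$ to the last vertex of $[q]^\op$. Then restrict
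further to those whose $x$'s lie in $[p]$. This homotopy runs in the $q$
direction and acts only on the $x$'s, sending a final segment of
$[q]^\op$ to the first vertex of $[p]$. What remains is $\Delta[p,q]$.
\end{proof}

\begin{cor}\label{cor.counit}
The counits $e^*\M(A)\to\cA$ and $e^*\sigma^*\N(A)\to\cA$ are collapses.
\end{cor}

\begin{proof}
Combine the last lemma with lemma~\ref{lem.collapse}(c).
\end{proof}

\section{Simplicial Maps between Nerves}\label{sec.switch}

\begin{notation}[arrows and their labels]\label{not.arrows}
Throughout this section we fix weak $\omega$-categories $A$ and $B$, and
a map $\psi\colon Y\to Y'$ of one of two kinds. In the \emph{rectangular
case} it is a map $\M(A)\to\M(B)$, and we put $E=e$. In the
\emph{triangular case} it is a map $\N(A)\to\N(B)$, and we put
$E=\sigma e$.

Let $Z=E^*Y$, and let $\psi^\flat\colon Z\to\cB$ be the transpose of
$\psi$. The image of a simplex of $Z$ under the counit $Z\to\cA$ is its
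\emph{label}. Our aim is to prove that $\psi^\flat$ is compatible with
this counit.

An \emph{arrow} is an element of some $Z_{1;p,q}$. Writing
$P=[p]\star\{x_0<x_1\}\star[q]$, it is a diagram on the frame
\[
\Rec(P,\{y_0<y_1\})\qquad\text{or}\qquad\Tri(\{y_1<y_0\}\star P).
\]
The elements $(x_0,y_0)$ and $(x_1,y_1)$ are the \emph{ends} of this
frame.

We write $z\sim z'$ if $\psi^\flat z$ and $\psi^\flat z'$ have equivalent
values on every pattern in $(p,q)$. We call $z$ \emph{null} if
$\psi^\flat z$ is invertible. By lemma~\ref{lem.detect}(b), an arrow
related to a null arrow is null. Furthermore, if an element of
$Z_{2;p,q}$ has a null first or last edge, then its other two edges are
related by $\sim$.
\end{notation}

\subsection{The Switching Lemma}

An arrow contains much more information than its label. The next lemma
is the means by which we discard the surplus.

\begin{lemma}[switching]\label{lem.switch}
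Let $F$ be the frame of an arrow, and let $t$ be a diagram in $\cA$ on
any frame $G$. Let $(\varphi_0,\lambda,\rho)$ and
$(\varphi_1,\lambda,\rho)$ be maps $F\to G$ such that
$\varphi_0\leq\varphi_1$, with equality at both ends. Then
$t\cdot(\varphi_0,\lambda,\rho)\sim t\cdot(\varphi_1,\lambda,\rho)$.
\end{lemma}

\begin{proof}
Fix a pattern in $(p,q)$, and lengthen it so that its type ends in two
zeros. Together with the two ends it forms a pattern in $Y$ of type
$k=(1,k_2,\dots,k_n)$. Pulling back along that pattern, we may suppose
that $F$ is the rectangle or triangle on $E_n(k)$, and that we are
comparing values on the identity pattern. The poset $Q(k)$ of $F$ now
consists of pairs of vertices, and each vertex belongs to exactly one
node.

For an up-set $U\subseteq Q(k)$, the map equal to $\varphi_1$ on $U$ and
to $\varphi_0$ elsewhere is again part of a map of frames. It is enough
to compare $U$ with $U\setminus\{u\}$, where $u=(v,w)$ is minimal in $U$.
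If $u$ is an end, the two maps coincide. If $v$ or $w$ has depth $n$, the
two values coincide, because $k_{n-1}=0$. We exclude these cases.

We shall need to repeat nodes. Let $\pi\colon l\to k$ be a map in
$\Delta^n$ with $l_n=0$. A \emph{state} is a monotone map $s$ to
$\{0<1\}$ from the fibre of $Q(l)\to Q(k)$ over $u$. This fibre consists
of pairs formed from a copy of $v$ and a copy of $w$. The set
$\pi^{-1}(U\setminus\{u\})\cup s^{-1}(1)$ is an up-set, so it determines
a simplex of $Y_{E_n(l)}$. Applying $\psi$ and evaluating gives an
element $b_s\in B[l]$.

This construction commutes with simplicial operators over $k$. In
particular, a step between two copies of a node is degenerate if the
state does not distinguish them.

We must compare the elements $b_0$ and $b_1$ given by the two states for
$l=k$. By recollection~\ref{rec.cat}, it suffices to repeat one node, to
choose a state giving $b_0$ and $b_1$ as the two resulting faces, and to
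show that the new step is invertible. When we examine steps in some
direction, the other directions are kept as in $k$ unless we say
otherwise. There are four cases.

\smallskip\noindent
(i) \emph{$v$ and $w$ lie in different nodes of the same depth.} Repeat
the node of $v$, and give the two copies different states. The new step
is a face which omits the node of $w$. Its fibre over $u$ is empty, so it
is degenerate.

\smallskip\noindent
(ii) \emph{$v=w$.} This occurs only in the triangular case. A state is a
monotone function on intervals of copies of $v$. Write $(a,b;c)$ for the
step whose two vertices have states $a$ and $b$, and whose full interval
has state $c$. The steps $(0,0;0)$ and $(1,1;1)$ are degenerate. Put
$f=(0,1;1)$ and $g=(1,0;1)$.

Three copies with states $1,0,1$ show that $fg$ is degenerate. Three
copies with states $0,1,0$ show that $gf=(0,0;1)$. Finally, take three
copies in which only the full interval has state $1$. They exhibit
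$(0,0;1)$ as a composite of two degenerate steps. So $f$ is invertible.

\smallskip\noindent
(iii) \emph{$v\neq w$ lie in the same node.} As $u$ is not an end, this
node has depth at least $2$. So we are in the triangular case, and both
vertices lie in increasing blocks. A state $s(i,j)$ is increasing in the
copy $i$ of the upper vertex, and decreasing in the copy $j$ of the lower
one.

Given a state on $\{0,1\}^2$, any monotone path in that square yields a
chain of steps, by pulling the state back along the two coordinates of
the path. The two paths from $(0,0)$ to $(1,1)$ give chains with the same
composite. Let $f$ be the step which moves only $i$ and changes the state
from $0$ to $1$. Let $g$ be the step which moves only $j$ and changes the
state from $1$ to $0$.

If $s$ equals $1$ only at $(1,0)$, one path gives $gf$ and the other
gives two degenerate steps. If $s$ equals $0$ only at $(0,1)$, one path
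gives $fg$ and the other gives two degenerate steps. So $f$ is
invertible.

\smallskip\noindent
(iv) \emph{$v$ and $w$ have different depths.} Name them so that these
depths are $d<d'$. For the moment, use only copies of the node of $v$ in
direction $d$, and only copies of the node of $w$ in direction $d'$. We
are then working in the complete $2$-fold Segal space obtained from
$B[-]$ by fixing the other indices.

A state is a matrix, whose columns run in direction $d$ and whose rows
run in direction $d'$. Each is monotone in one sense or the other. Name
the two entries $a$ and $b$ so that the columns pass from $a$ to $b$. We
suppose that the rows do so too; the other case is dual.

Constant columns are degenerate $1$-cells. Let $h$ be the $1$-cell with
column $(a,b)$, and consider the $2$-cells
\[
\alpha=\begin{pmatrix}a&a\\a&b\end{pmatrix}\colon\id\Rightarrow h,
\qquad
\beta=\begin{pmatrix}a&b\\b&b\end{pmatrix}\colon h\Rightarrow\id .
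\]
The two states
\[
\begin{pmatrix}a&a&b\\a&b&b\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}a&a\\a&b\\b&b\end{pmatrix}
\]
compute the vertical composite $\beta\circ\alpha$ and the horizontal
composite $\beta*\alpha$. The first of these composites has equal rows
and the second has equal columns, so both are invertible. The first
shows that $\beta$ is a split epimorphism. By interchange,
$\beta*\alpha=(\id*\alpha)\circ(\beta*\id)$, where the whiskering is by
degenerate $1$-cells. So the second shows that $\beta$ is a split
monomorphism. Hence $\beta$ and $\alpha$ are invertible.

Now restore direction $d'$ to its form in $k$, and let $\eta$ be the step
in direction $d$ with column $(a,b)$. Repeat the node of $w$, giving the
new copy the column $(a,a)$. The new step in direction $d'$ is $\alpha$.
Therefore $\eta$ is equivalent to the step with column $(a,a)$, which is
degenerate.
\end{proof}

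\subsection{A Normal Form for Arrows}

\begin{lemma}[trimming]\label{lem.trim}
Let $t$ be a diagram on $\Lin(P')$, and let $\theta$ be a map from the
frame of an arrow to $\Lin(P')$ which sends both ends into an interval
$[u,v]$. Let $\kappa\colon P'\to[u,v]$ be the monotone retraction. Then
\[
t\cdot\theta\;\sim\;
t\cdot\bigl(\kappa,\,\min(-,v),\,\max(-,u)\bigr)\cdot\theta .
\]
In particular, if $u=v$ then $t\cdot\theta$ is null.
\end{lemma}

\begin{proof}
Put $\kappa_j=\max(-,j)$ and $t_j=t\cdot(\kappa_j,\id,\kappa_j)$. By
observation~\ref{obs.reduced} we have
$t_j\simeq t\cdot(\kappa_j,\id,\kappa_{j+1})$. For $j<u$ the maps
$\kappa_j\leq\kappa_{j+1}$ agree on $[u,v]$, so lemma~\ref{lem.switch}
gives $t_j\cdot\theta\sim t_{j+1}\cdot\theta$. Hence
$t\cdot\theta\sim t_u\cdot\theta$. Now apply the mirror image of this
argument to $t_u$, working down to $v$. If $u=v$, the result is a
constant diagram.
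\end{proof}

\begin{notation}[arrows from lines]
A diagram $t$ on $\Lin([p]\star[r]\star[q])$ determines a simplex
$\hat t\in Z_{r;p,q}$. In the rectangular case we pull back along the
projection to the line. In the triangular case, let $g$ be the map which
sends the initial block $[r]^\op$ to the first vertex of $[p]$ and fixes
the other vertices. We then pull back along $((x,y)\mapsto gx,\,g,\,g)$.
This construction commutes with all operators in $r$, and with
degeneracies in $p$ and $q$.
\end{notation}

\begin{lemma}[reduction to lines]\label{lem.line}
Every arrow $z$ is related by $\sim$ to an arrow $\hat t$ with the same
label.
\end{lemma}

\begin{proof}
In the rectangular case, define endomorphisms of the frame, with
$\lambda=\rho=\id$, as follows. For $x\geq x_1$ put
$\varphi'(x,y)=\varphi''(x,y)=(x,y_1)$. For $x\leq x_0$ put
$\varphi'(x,y)=(x,y)$ and $\varphi''(x,y)=(x,y_0)$. Then
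$\id\leq\varphi'\geq\varphi''$, and all three maps fix the ends. So
lemma~\ref{lem.switch} gives $z\sim z\cdot\varphi''$, and $\varphi''$
factors through the line.

In the triangular case, let $\ell$ be the first vertex of $[p]$. We use
new vertices $y_i^*$, placed directly after $y_i$. Such a vertex is sent
to $y_i$ when it occurs as a second coordinate. It is sent to $\ell$ when
it occurs as a first coordinate, and also under $\lambda$ and $\rho$.
Pulling $z$ back by these rules gives two elements of $Z_{2;p,q}$, with
the following chains of nodes of depth $1$:
\[
(x_0,y_0^*),\ (x_0,y_0),\ (x_1,y_1)
\qquad\text{and}\qquad
(x_0,y_0^*),\ (x_1,y_1^*),\ (x_1,y_1).
\]
Their initial blocks are $y_1<y_0<y_0^*$ and $y_1<y_1^*<y_0^*$, so the
rules do define monotone maps.

We claim that each edge from $(x_i,y_i^*)$ to $(x_i,y_i)$ is null. In
the map of frames which defines it, replace every second coordinate by
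$y_i$. This enlarges intervals and changes nothing at the ends, so
lemma~\ref{lem.switch} applies. The new map factors through the line
formed by the pairs $(x,y_i)$ with $x\geq y_i$, and it sends both ends to
the same point of that line. So lemma~\ref{lem.trim} proves the claim.

Our two $2$-simplices have the same long edge. It follows that $z$ is
related to the edge from $(x_0,y_0^*)$ to $(x_1,y_1^*)$. Writing
$g=\max(-,\ell)$, that edge is $z\cdot((x,y)\mapsto(gx,y),\,g,\,g)$. By
lemma~\ref{lem.switch} we may replace $(gx,y)$ by $(gx,\min(y,y_0))$. The
resulting map of frames factors through $\Rec(P,\{y_0<y_1\})$, preserving
the ends. Composing with $\varphi'$ and $\varphi''$ now finishes the
proof as in the rectangular case. None of these moves alters the label.
\end{proof}

\begin{notation}[standard arrows]
An element $\xi\in\cA_{1;P',P''}$ determines a diagram $\langle\xi\rangle$
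on $\Lin(P'\star P'')$. Here $\varphi$ sends $P'$ to $0$ and $P''$ to
$1$, while $\lambda$ and $\rho$ are the monotone retractions onto $P'$
and $P''$.

Given $\xi\in\cA_{1;p,q}$, let $\xi^+$ be its degenerate extension to
$P'=[p]\star\{x_0\}$ and $P''=\{x_1\}\star[q]$. In this extension $x_0$
repeats the last vertex of $[p]$, and $x_1$ repeats the first vertex of
$[q]$. The \emph{standard arrow} with label $\xi$ is
$\st(\xi)=\widehat{\langle\xi^+\rangle}$. If $\xi$ is degenerate at a
gap, in any of the three directions, then so is $\st(\xi)$.
\end{notation}

\begin{lemma}[normal form]\label{lem.normal}
If an arrow $z$ has label $\xi$, then $z\sim\st(\xi)$.
\end{lemma}

\begin{proof}
By lemma~\ref{lem.line} we may suppose that $z=\hat t$. Trim $t$ to the
interval $[x_0,x_1]$. By lemma~\ref{lem.trim} and
observation~\ref{obs.reduced}, we may then suppose that
$t=\langle\zeta\rangle$, where $\zeta$ is an extension of $\xi$ to
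$P'=[p]\star\{x_0\}$ and $P''=\{x_1\}\star[q]$.

Extend $\zeta$ degenerately to $[p]\star\{x^*<x_0\}$, with $x^*$
repeating the last vertex of $[p]$. This gives a diagram on the line
$[p]\star\{x^*<x_0<x_1\}\star[q]$, and so an element of $Z_{2;p,q}$. Its
first edge is null, since trimming to $[x^*,x_0]$ makes it constant. Its
last edge is $\hat t$. By observation~\ref{obs.reduced}, its long edge is
the arrow obtained by replacing the vertex $x_0$ of $\zeta$ with a
repetition of the last vertex of $[p]$. So we may make this replacement.
The mirror image of this argument deals with $x_1$, and leaves us with
$\xi^+$.
\end{proof}

\begin{cor}\label{cor.compatible}
The map $\psi^\flat\colon Z\to\cB$ is compatible with the counit
$Z\to\cA$.
\end{cor}

\begin{proof}
Let $z$ be an arrow whose label $\xi$ is degenerate at some gap. Then
$\psi^\flat\st(\xi)$ is degenerate at that gap, and it has the same
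values as $\psi^\flat z$. So lemma~\ref{lem.detect} shows that
$\psi^\flat z$ is degenerate there too.

The case of general $r$ follows, because $\cB$ satisfies the Segal
condition in $r$ and $\cB_{0;\bullet,\bullet}$ is constant. Indeed, a
chain in $\cB$ is degenerate at a step if that step is degenerate, and it
is degenerate at a gap of $[p]$ or $[q]$ if all of its steps are.
\end{proof}

\section{Weak $\omega$-Categories as Simplicial Sets}\label{sec.main}

\subsection{Full Faithfulness}

\begin{thm}\label{thm.ff}
The functor $\N$ from $\Cat_\omega$ to simplicial spaces is fully
faithful.
\end{thm}

\begin{proof}
By corollaries~\ref{cor.counit} and~\ref{cor.compatible}, together with
lemmas~\ref{lem.collapse}(d) and~\ref{lem.detect}, the natural maps
\begin{equation}\label{eq.reduce}
\Map(\M A,\M B)\longleftarrow\Map(\cA,\cB)\longrightarrow\Map(\N A,\N B)
\end{equation}
are equivalences for all $A$ and $B$.

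We show by induction on $n$ that $\Map(A,B)\to\Map(\M A,\M B)$ is an
equivalence for $A\in\Cat_n$ and arbitrary $B$. If $A$ is a space then
$\M A$ is constant, and both sides are $\Map(A,\ob B)$. If
$A\in\Cat_{n+1}$ then each $A_r$ lies in $\Cat_n$, so the inductive
hypothesis gives
\[
\Map(A,B)\simeq\Map(A_\bullet,B_\bullet)\simeq\Map(\cA,\cB),
\]
and the left half of \eqref{eq.reduce} completes the step.

The right half of \eqref{eq.reduce} now shows that the counit
$\LL\N A\to A$ is an equivalence whenever $A$ lies in some $\Cat_n$. For
general $A$, observation~\ref{obs.closed} gives
$\N(A)_m=\N(A^{\leq n})_m$ for $n\geq m$. Hence
$\N A=\operatorname{colim}_n\N(A^{\leq n})$, and so
$\LL\N A=\operatorname{colim}_nA^{\leq n}=A$.
\end{proof}

A strict $\omega$-category is \emph{gaunt} if its only strictly
invertible cells are identities. These are exactly the objects $A$ of
$\Cat_\omega$ for which all the spaces $A[k]$ are discrete (see
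\cite{BSP}). They form a reflective subcategory, and their nerves are
simplicial sets. In contrast to theorem~\ref{thm.strict}, we obtain:

\begin{cor}
The category of gaunt $\omega$-categories is equivalent to a reflective
full subcategory of the category of simplicial sets.\qed
\end{cor}

\subsection{The Model Structure}

Let $J^k$ be the nerve of the indiscrete groupoid on $k+1$ objects, and
let $J=J^1$. We regard simplicial sets as discrete simplicial spaces.

\begin{lemma}[$J$ is a cylinder]\label{lem.J}
For each simplicial set $K$, the functor $\LL$ inverts the projection
$K\times J\to K$.
\end{lemma}

\begin{proof}
The projection is a collapse, by lemma~\ref{lem.collapse}(a). So it is
enough to show that every map $f\colon K\times J\to\N(B)$ is compatible
with it. Let $t$ be a simplex of $K\times J$ whose $K$-component is
degenerate at the gap $(i,i+1)$. By lemma~\ref{lem.detect}, we must show
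that $f(t)$ has invertible value on each step of a pattern which becomes
trivial when that gap is contracted.

Such a step is a composite of steps that move only one of the two
vertices of a node. So we may suppose that one vertex moves across the
gap and the other stays fixed.

Enlarge $t$ by inserting vertices $i<a<b<i+1$, keeping the $K$-component
degenerate. Give $a$ the $J$-coordinate of $i+1$, and give $b$ the
$J$-coordinate of $i$. Our step is now a composite of three steps, and
the rest of the pattern uses only the old vertices. The composite of the
two steps between $i$ and $b$ lies in the face omitting $a$, which is
degenerate at $(i,b)$. So its value is invertible. Likewise the composite
of the two steps between $a$ and $i+1$ has invertible value. By the
two-out-of-six property of equivalences, our step has invertible value.
\end{proof}

\begin{thm}[stratifications are unnecessary]\label{thm.model}
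The category of simplicial sets has a left proper combinatorial model
structure in which the cofibrations are the monomorphisms, and the weak
equivalences are the maps inverted by $\LL$. There is a left Quillen
equivalence from it to the model category of saturated complicial sets.
\end{thm}

\begin{proof}
We apply Smith's theorem \cite[theorem~1.7]{Beke} to the boundary
inclusions and the class $W$ of maps inverted by $\LL$. This class is
closed under retracts and has the two-out-of-three property. The
inclusion of simplicial sets in simplicial spaces preserves filtered
colimits and pushouts along monomorphisms. Hence $W$ is accessible, so it
satisfies the solution set condition, and the monomorphisms in $W$ are
closed under pushout and transfinite composition. A trivial Kan fibration
is a $J$-homotopy equivalence, so it lies in $W$ by lemma~\ref{lem.J}.
The model structure therefore exists. It is left proper because every
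object is cofibrant.

Represent $X^\bullet$ by a Reedy cofibrant cosimplicial object in the
complicial model category \cite[theorem~7.9.8]{CisinskiBook}, and let
$F\dashv G$ be the resulting adjunction with simplicial sets. The functor
$F$ sends monomorphisms to cofibrations, and $FK$ represents $\LL K$, by
induction on skeleta. So $F$ is a left Quillen functor which preserves
and reflects weak equivalences. It remains to show that the counit
$FGA\to A$ is a weak equivalence for fibrant $A$.

The cosimplicial object $F(\Delta[m]\times J^\bullet)$ is Reedy cofibrant
and homotopically constant, with value $X^m$. It therefore computes the
mapping space $\N(A)_m$, naturally in $m$. In other words,
\[
\N(A)\simeq\operatorname*{colim}_{k\in\Delta^\op}\,(GA)^{J^k}
\]
as simplicial spaces. Each map $GA\to(GA)^{J^k}$ is a $J$-homotopy
equivalence, so $\LL GA\to\LL\N A$ is an equivalence. Finally,
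$\LL\N A\to A$ is an equivalence by theorem~\ref{thm.ff}.
\end{proof}

\begin{cor}
Every accessible localisation of $\Cat_\omega$ is presented by a left
Bousfield localisation of this model structure on simplicial sets.
\end{cor}

\begin{proof}
The restriction of $\N$ to the local objects is still a fully faithful
right adjoint, and its left adjoint still inverts $K\times J\to K$. So
the proof of theorem~\ref{thm.model} applies, with the corresponding
localisation of the complicial model category as target.
\end{proof}

In particular, the reflections onto the $\Cat_n$ give a single tower of
localisations. Since the nerve of a space is constant, the bottom of that
tower is the Kan--Quillen model structure.

\end{document}
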